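\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\ocM}{\overline{\mathcal M}}
\newcommand{\sK}{\mathsf K}
\newcommand{\sR}{\mathsf R}
\newcommand{\ps}[1]{[\![#1]\!]}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Id}{Id}

\title[Theta classes for all $(r,s)$ and the $3$-spin relations]{Poles of Volume Forms and the $3$-spin Relations:\\ Theta Classes for All $(r,s)$}
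\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Genlik and Janda showed that the negative $r$-spin relations lie in the ideal of Pixton's $3$-spin relations. Those relations belong to the member $s=-1$ of the family of theta classes $\Theta^{r,s}$, $-r<s<0$. We treat the whole family. We deform each $\Theta^{r,s}$ to a semisimple CohFT, and prove that the resulting relations lie in the $3$-spin ideal and generate it exactly when $s\neq 1-r$.

The inclusion holds more generally for every isolated hypersurface singularity with a meromorphic volume form having no zeros and no simple poles, and neither condition can be dropped. The same method shows that the Kazarian--Norbury $J$-relations follow from the $3$-spin relations. Finally, we show that the inclusion for all one-parameter degenerations of semisimple CohFTs would imply Pixton's conjecture for the multiples of $\lambda_g$.
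\end{abstract}

\maketitle

\section{Introduction}

Pixton \cite{Pi} proposed a system of relations among the decorated strata classes of $\ocM_{g,n}$. Pandharipande--Pixton--Zvonkine \cite{PPZ} obtained them in cohomology from the Givental--Teleman formula \cite{Te} for the shifted $3$-spin theory, whose apparent poles must cancel. Janda \cite{Ja17} proved them in Chow. Any generically semisimple cohomological field theory (CohFT) $\Omega$ produces relations in the same way. We write $\cI^\Omega$ for the ideal they generate, and $\cP$ for the ideal of the $3$-spin theory. By \cite{Ja18}, $\cI^\Omega=\cP$ when $\Omega$ is the family of shifts of a convergent CohFT with flat unit and nonempty discriminant.

The theta classes are not of this kind. Let $r\geq2$, $-r<s<0$ and $1\leq a_j\leq r-1$. On the moduli space of $r$-th roots $L$ of $\omega_{\log}^{\otimes s}(-\sum a_jx_j)$, the spaces $H^1(C,L)$ form a vector bundle $\cV$ of rank
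\begin{equation}\label{eq:D}
D=g-1+\frac{a_1+\dots+a_n-s(2g-2+n)}{r}.
\end{equation}
With $\mathsf f$ the map to $\ocM_{g,n}$, put
\[
\Theta^{r,s}_{g,n}(v_{a_1}\otimes\dots\otimes v_{a_n})=(-1)^nr^{1-g+D}\,\mathsf f_*c_D(\cV),
\]
read as zero if $D$ is not an integer. These classes are due to Norbury \cite{No} for $r=2$ and to Chidambaram--Garcia-Failde--Giacchetto \cite{CGG} in general. They form a CohFT whose Frobenius manifold is nowhere semisimple.

For $s=-1$, a semisimple deformation $\Theta^{r,\epsilon}$ is constructed in \cite{CGG}. Its relations are the \emph{negative $r$-spin relations}, and the main theorem of Genlik--Janda \cite{GJ} is the inclusion $\cI^{\Theta^{r,\epsilon}}\subseteq\cP$. The range $s\leq-2$ is not treated in \cite{GJ}. In that range Bouchard--Chidambaram--Giacchetto--Shadrin \cite{BCGS} computed the descendant integrals, by a method that does not reach the classes. This leaves two questions.

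\begin{question}\label{q:rs}
Does $\Theta^{r,s}$ have a semisimple deformation for every $s$? How do its relations compare with $\cP$?
\end{question}

\begin{question}\label{q:general}
Which degenerations of semisimple CohFTs give only $3$-spin relations?
\end{question}

\subsection{Main results}
Our first theorem answers Question~\ref{q:rs}.

\begin{maintheorem}\label{A}
Let $r\geq2$ and $-r<s<0$. There is a CohFT $\Theta^{r,s,\epsilon}$ over $\QQ[\epsilon]$, with values in the tautological Chow ring, which is semisimple for $\epsilon\neq0$ and equal to $\Theta^{r,s}$ for $\epsilon=0$. For $s=-1$ it is $\Theta^{r,\epsilon}$. We have
\[
\cI^{\Theta^{r,s,\epsilon}}\subseteq\cP,
\]
with equality if and only if $s\neq1-r$.
\end{maintheorem}

The deformation is an explicit sum over stable graphs, built from the function $x^r/r-\epsilon x$ and the form $-x^{s-1}dx$. Its terms of degree greater than $D$ are the relations. Its term of degree $D$ is a formula for $\Theta^{r,s}$ in Chow.

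The inclusion depends very little on this function and this form. Let $f(x,\tau)$ be a holomorphic deformation, over a smooth base, of a germ $f_0$ with an isolated critical point at $0\in\CC^\ell$. Let $\omega$ be a meromorphic $\ell$-form in $x$, which may depend on $\tau$. Assume that for general $\tau$ the critical points of $f$ are nondegenerate and avoid the zeros and poles of $\omega$. Stationary phase expansions then define a semisimple CohFT $\Omega^{f,\omega}$ with coefficients meromorphic in $\tau$; see Section~\ref{sec:sing}.

\begin{maintheorem}\label{B}
\begin{enumerate}
\item Suppose that $\omega=dx/\prod_jh_j^{e_j}$, with $h_j(x,\tau)$ holomorphic and with integers $e_j\geq2$. Then $\Omega^{f,\omega}$ is a CohFT over $\CC\{\tau\}$, and $\cI^{\Omega^{f,\omega}}\subseteq\cP$.
\item Suppose that $\omega$ is independent of $\tau$, and that $f=f_0+\tau$, where $\tau$ runs through the polynomials of degree at most $3$. Then $\Omega^{f,\omega}$ is a CohFT over $\CC\{\tau\}$ if and only if the germ $\omega$ has no divisor of zeros and no polar component of multiplicity one. If this holds and the critical point of $f_0$ is degenerate, then $\cI^{\Omega^{f,\omega}}=\cP$.
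\end{enumerate}
\end{maintheorem}

Kazarian--Norbury \cite{KN} conjectured two families of relations among $\kappa$ classes. The first is the case $r=2$ above. The second concerns the polynomials $J_d$ of degree $d$ defined by
\[
\sum_{d\geq0}J_d=\exp\Big(\sum_{k\geq1}\sigma_k\kappa_k\Big),\qquad
\exp\Big(-\sum_{k\geq1}\sigma_kz^k\Big)=\sum_{k\geq0}(-1)^kk!\,z^k .
\]
It was proved in Chow by Alexandrov--Bychkov--Dunin-Barkowski--Kazarian--Shadrin \cite{ABDKS}. We show that it too follows from the $3$-spin relations.

\begin{maintheorem}\label{C}
Let $n>0$. Then $J_d\in\cP_{g,n}$ if $d>2g-2+n$, and also if $d=2g-2+n$ and $n\geq2$.
\end{maintheorem}

\subsection{Proof strategy and additional results}
The inclusion $\cI^\Omega\subseteq\cP$ says that certain meromorphic functions, the coefficients of the graph sum modulo $\cP$, are holomorphic. This can be checked outside codimension two. We enlarge the family until only simple degenerations occur in codimension one, and split the theory there into blocks of rank one or two. Two colliding critical points give the $3$-spin theory. A critical point meeting a pole of $\omega$ is handled by adding a logarithmic term to $f$ and applying the same argument again.

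We do not decide whether $\cI^\Omega\subseteq\cP$ holds for \emph{every} generically semisimple CohFT over a smooth base. The next result shows what such a statement would contain. Here $\lambda_g$ is lifted to the strata algebra $\cS_{g,n}$ by Mumford's formula.

\begin{maintheorem}\label{D}
Let $n>0$ and $\alpha\in\cS_{g,n}$, and suppose that $\lambda_g\alpha$ vanishes in cohomology. Then $\lambda_g\alpha\in\cI^\Omega$ for some CohFT $\Omega$ over $\CC[\epsilon]$ which is semisimple for $\epsilon\neq0$.
\end{maintheorem}

The $3$-spin relations are incomplete in cohomology \cite{CKPPPS}. We do not know whether some missing relation is divisible by $\lambda_g$.

\subsection{Some remarks}

\subsubsection{Earlier ideas}
Reduction to the $A_2$ singularity in codimension one was used by Milanov \cite{Mi} for ancestor potentials and by Janda \cite{Ja18} for relations. Passing through Chiodo's class, and discarding one idempotent by a dimension count, is the strategy of \cite{GJ}. Proposition~\ref{prop:log} extends their limit theorem. The function $x^r-t\log x$ is attached to Chiodo's class in \cite{LPSZ,BCGS}, and $x^r/r-\epsilon x$ to $\Theta^{r,\epsilon}$ in \cite{CGG}. The function in Section~\ref{sec:J} is Givental's equivariant mirror of $\mathcal O_{\mathbb P^1}(-1)$, the bundle that appears in \cite{ABDKS}. Our proofs do not use the comparison theorems of \cite{Ja18} or \cite{GJ}.

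\subsubsection{Notation}
The parameter $s$ of \cite{BCGS} is our $r+s$, and their classes differ from ours by $|s|^{2g-2+n}$. We always assume $n>0$, and $\pi$ forgets the last marking.

\subsection{Outline of the paper}
Section~\ref{sec:graphs} contains formal properties of graph sums, and Section~\ref{sec:osc} applies them to critical points of type $A_1$ and $A_2$. Section~\ref{sec:log} studies the logarithmic deformation. Theorems~\ref{B}, \ref{C} and \ref{A} are proved in Sections~\ref{sec:sing}, \ref{sec:J} and \ref{sec:main}, and Theorem~\ref{D} in the appendix.

\section{Background on Graph Sums}\label{sec:graphs}

\subsection{The strata algebra and regular classes}
The strata algebra $\cS_{g,n}$ is spanned over $\QQ$ by stable graphs decorated with monomials in $\kappa$ and $\psi$ classes \cite{PPZ}. A decoration is zero if its degree at a vertex $v$ exceeds $3g(v)-3+n(v)$. An \emph{ideal} $\cJ$ is a system of ideals $\cJ_{g,n}\subseteq\cS_{g,n}$ preserved by relabeling and by push-forward along gluing and forgetful maps. The kernel of the map to cohomology is an example.

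Let $A\subseteq F$ be commutative $\QQ$-algebras. A class in $\cS_{g,n}\otimes F$ is \emph{$\cJ$-regular over $A$} if it lies in $\cS_{g,n}\otimes A+\cJ_{g,n}\otimes F$. Such classes are closed under sums, multiplication by $\cS_{g,n}\otimes A$, gluing and $\pi_*$. For a generically semisimple CohFT $\Omega$ over $A$, the ideal $\cI^\Omega$ of \cite[Section 2]{GJ} is the smallest $\cJ$ for which the Givental--Teleman formula for $\Omega$, read in the strata algebra, is $\cJ$-regular over $A$.

\subsection{Graph sums and frames}
Write $\{\sum c_kz^k\}=\sum c_k\kappa_k$, with $\kappa_0=2g-2+n$. For a unit $y\in F\ps z$ put
\[
\sK(y)=y(0)^{-(2g-2+n)}\exp\bigl(-\{\log(y/y(0))\}\bigr).
\]
Let $I$ be a finite set of \emph{colors}. Let $Y\in F\ps z^I$ have invertible components, and let $E(z,w)=E(w,z)^\top$ be an $I\times I$ matrix of power series. For $\phi_1,\dots,\phi_n\in F\ps z^I$ define
\begin{equation}\label{eq:graph}
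\langle\phi_1,\dots,\phi_n\rangle_g=\sum_{\Gamma}\frac1{|\Aut\Gamma|}\sum_{c}\Big[\Gamma,\ \prod_v\sK(Y_{c(v)})\prod_{j=1}^n\phi_{j,c(j)}(\psi_j)\prod_{\{h,h'\}}E_{c(h)c(h')}(\psi_h,\psi_{h'})\Big].
\end{equation}
Here $\Gamma$ runs through the stable graphs, $c$ through the colorings of its vertices, and $\{h,h'\}$ through its edges. Legs and half-edges take the color of their vertex.

The \emph{Gram matrix} of a square matrix $\Phi(z)$ with columns $\Phi_a\in F\ps z^I$ is $\Phi(z)^\top\Phi(-z)$. We call $\Phi$ a \emph{frame} if its Gram matrix $\eta$ is invertible and independent of $z$. Then
\[
C(z,w)=\Phi(z)\eta^{-1}\Phi(w)^\top,\qquad E(z,w)=\frac{\Id-C(z,w)}{z+w}
\]
are power series, since $C(z,-z)=\Id$. With this $E$, the class $\langle\Phi_{a_1},\dots,\Phi_{a_n}\rangle_g$ is the Givental--Teleman formula evaluated on $v_{a_1}\otimes\dots\otimes v_{a_n}$. In the basis of normalized idempotents, the dictionary is
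\[
R^{-1}(z)v_a=\Phi_a(z),\qquad \mathbf 1=Y(0),\qquad T(z)=z\bigl(Y(0)-Y(z)\bigr).
\]
These classes therefore form a semisimple CohFT over $F$ with pairing $\eta$, in cohomology and in Chow \cite[Section 2]{PPZ}. A semisimple CohFT determines its $R$ and $T$ (see \cite{Te} and \cite[Section 2]{GJ}), so \eqref{eq:graph} is the strata-valued reconstruction of this CohFT.

\subsection{Lattices}
A \emph{lattice} $\cH$ over $A$ is the $A\ps z$-span of the columns of a square matrix whose Gram matrix is an invertible matrix over $A\ps z$. A \emph{frame of $\cH$} is a frame whose columns span $\cH$. The pair $(\cH,Y)$ is \emph{$\cJ$-regular} if, for some frame of $\cH$, all classes \eqref{eq:graph} with $\phi_j\in\cH$ are $\cJ$-regular over $A$. It suffices to test the columns of the frame.

\begin{lemma}\label{lem:lattice}
\begin{enumerate}
\item Every lattice has a frame.
\item The $\cJ$-regularity of $(\cH,Y)$ does not depend on the frame.
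\item Let $I=\bigsqcup I_p$, let $\cH_p\subset F\ps z^{I_p}$ be lattices, and suppose that the lattice $\cH$ is contained in $\bigoplus\cH_p$. Then $\cH=\bigoplus\cH_p$, and $(\cH,Y)$ is $\cJ$-regular if and only if every $(\cH_p,Y|_{I_p})$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\Phi$ span $\cH$ and have Gram matrix $G$, so that $G(z)^\top=G(-z)$. Put $\eta=G(0)$ and $P=(G\eta^{-1})^{-1/2}$, using the binomial series. Then $P(-z)^\top=\eta^{-1}P(z)\eta$, so $\Phi P^\top$ has Gram matrix $\eta$.

(2) Let $\Phi$ and $\Phi'=\Phi P$ be frames of $\cH$. The matrix $\eta^{-1}-P(z)\eta'^{-1}P(w)^\top$ vanishes for $w=-z$. Hence
\[
E'-E=\Phi(z)Q(z,w)\Phi(w)^\top\quad\text{with $Q$ a matrix over }A\ps{z,w}.
\]
In the graph sum for $\Phi'$, write each edge factor as $E+(E'-E)$. Group the terms according to the graph obtained by contracting the edges that carry $E$. This expresses the sum as an $A$-linear combination of gluings of graph sums for $\Phi$ with insertions in $\cH$. Each of these has at least one insertion.

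(3) Both Gram determinants are units, so the inclusion has unit determinant. For a block diagonal frame, $E$ is block diagonal. As stable graphs are connected, \eqref{eq:graph} is then the sum of the graph sums of the blocks.
\end{proof}

\subsection{Varying the data}

\begin{lemma}\label{lem:push}
Let $\beta\in F\ps z^I$ and $b=\diag(\beta_i(0)/Y_i(0))$. Then $\pi_*\langle\phi_1,\dots,\phi_n,\beta\rangle_g$ is the derivative of $\langle\phi_1,\dots,\phi_n\rangle_g$ in the direction
\begin{gather*}
\delta Y=\frac{bY-\beta}z,\qquad \delta\phi_j=b\,\frac{\phi_j(z)-\phi_j(0)}z+E(z,0)\,b\,\phi_j(0),\\
\delta E=b\,\frac{E(z,w)-E(0,w)}z+\frac{E(z,w)-E(z,0)}w\,b+E(z,0)\,b\,E(0,w).
\end{gather*}
\end{lemma}

\begin{proof}
Let $i$ be the color of the vertex carrying the last leg. Suppose first that this vertex stays stable when the leg is forgotten. Since $\kappa_k=\pi^*\kappa_k+\psi_{n+1}^k$, its factor is $\pi^*\sK(Y_i)/Y_i(\psi_{n+1})$. Write $\beta_i/Y_i=b_i-z\,\delta Y_i/Y_i$. The second summand pushes forward to $-\{\delta Y_i/Y_i\}\sK(Y_i)$, which is the variation of $\sK(Y_i)$. By the string equation, the first summand gives the difference quotients in $\delta\phi_j$ and $\delta E$.

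Otherwise the vertex is trivalent of genus $0$. Together with the last leg it contributes $b_i$, and $\pi$ contracts it. We get the last term of $\delta\phi_j$ if it carries the leg $j$, and the last term of $\delta E$ if it joins two edges.
\end{proof}

\begin{lemma}\label{lem:Y}
Suppose that $Y'-Y\in\cH$, that $\Delta(\lambda)=\prod_i\bigl(1-\lambda+\lambda Y_i'(0)/Y_i(0)\bigr)$ lies in $A[\lambda]$, and that $\Delta(1)$ is a unit of $A$. If $(\cH,Y)$ is $\cJ$-regular, then so is $(\cH,Y')$.
\end{lemma}

\begin{proof}
Let $X(\lambda)$ be a graph sum for $Y+\lambda(Y'-Y)$ with insertions in $\cH$. By Lemma~\ref{lem:push}, differentiating in $\lambda$ amounts to inserting $z(Y-Y')\in\cH$ and applying $\pi_*$. So all Taylor coefficients of $X$ at $\lambda=0$ are $\cJ$-regular, and so are those of $\Delta^kX$. For large $k$, the series $\Delta^kX$ is a polynomial in $\lambda$. Evaluate it at $\lambda=1$.
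\end{proof}

\begin{lemma}\label{lem:flat}
Let $\Phi$ and $Y$ have coefficients in $F\ps\tau$, with $\Phi$ a frame of a lattice $\cH$ over $A\ps\tau$. Suppose that
\[
z\partial_\tau\Phi=b\Phi-\Phi(M+zM'),\qquad z\partial_\tau Y=bY-\beta,
\]
where $b$ is diagonal and independent of $z$, the matrices $M$ and $M'$ have entries in $A\ps\tau$ and $A\ps{\tau,z}$, and $\beta\in\cH$.
\begin{enumerate}
\item If $M'=0$ and $\partial_\tau\eta=0$, then $\partial_\tau\langle\Phi_{a_1},\dots,\Phi_{a_n}\rangle_g=\pi_*\langle\Phi_{a_1},\dots,\Phi_{a_n},\beta\rangle_g$.
\item In general, if $(\cH,Y)$ is $\cJ$-regular over $A$ at $\tau=0$, then it is $\cJ$-regular over $A\ps\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Setting $z=0$ gives $\beta(0)=bY(0)$ and $b\Phi(0)=\Phi(0)M$, whence $C(z,0)b\Phi(0)=\Phi(z)M$. In Lemma~\ref{lem:push} we thus have $\delta Y=\partial_\tau Y$ and $\delta\Phi=(b\Phi-\Phi M)/z$. Let $\delta C$ be the variation of $C$ induced by $\delta\Phi$ with $\eta$ fixed. Then $\delta E=-\delta C/(z+w)$, since both sides equal
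\[
\frac{bE}z+\frac{Eb}w+\frac{C(z,0)\,b\,C(0,w)-b}{zw}.
\]
This proves (1). In general, $\partial_\tau\Phi-\delta\Phi=-\Phi M'$ and $\partial_\tau E-\delta E=\Phi(z)Q\Phi(w)^\top$, where
\[
(z+w)Q=M'(z)\eta^{-1}+\eta^{-1}M'(w)^\top-\partial_\tau(\eta^{-1}).
\]
So $Q$ has entries in $A\ps{\tau,z,w}$. The $\tau$-derivative of a graph sum with insertions in $\cH$ is therefore an $A\ps\tau$-linear combination of such graph sums, their gluings and their images under $\pi_*$. Part (2) follows by induction on the power of $\tau$.
\end{proof}

\section{Background on Oscillatory Integrals}\label{sec:osc}

\subsection{Stationary phase}
Let $p$ be a nondegenerate critical point of a function $f$ of $\ell$ variables, and let $\alpha$ be a holomorphic $\ell$-form near $p$. We write $\widehat\alpha_p(z)$ for the formal stationary phase expansion of
\[
(2\pi z)^{-\ell/2}\int e^{-(f-f(p))/z}\alpha .
\]
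If $f=f(p)+\frac12\sum x_j^2$ and $\alpha=a(x)dx$, this is $\exp(\frac z2\sum\partial_j^2)a$ evaluated at $0$. It depends on a square root of the Hessian only through an overall sign. The usual rules hold: for an $(\ell-1)$-form $\beta$ and a parameter $\tau$,
\begin{equation}\label{eq:rules}
\widehat{df\wedge\beta}=z\,\widehat{d\beta},\qquad
z\partial_\tau\widehat\alpha=(\partial_\tau f)(p)\,\widehat\alpha-\widehat{(\partial_\tau f)\alpha}+z\,\widehat{\partial_\tau\alpha}.
\end{equation}

From now on the colors are critical points, the insertions are vectors $\widehat\alpha=(\widehat\alpha_p)_p$, and $Y=\widehat\omega$. Changing the sign at $p$ multiplies a vertex of color $p$, together with its half-edges, by $(-1)^{2g(v)-2+2n(v)}=1$. In a family over a complex manifold $S$, the graph sums therefore have single-valued meromorphic coefficients. To study them at $\tau_0\in S$, we take for $A$ the local ring $\mathcal O_{S,\tau_0}$ and for $F$ an algebraic closure of its fraction field.

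Hartogs' theorem, applied to the coefficients in a basis of $\cS_{g,n}/\cJ_{g,n}$, shows that \emph{a class which is $\cJ$-regular outside an analytic subset of codimension two is $\cJ$-regular on $S$.}

\subsection{Critical points of type $A_1$ and $A_2$}
Let $p$ be a critical point of $f(\cdot,\tau_0)$, in a family whose general member has nondegenerate critical points. Let $I_p$ be the set of colors that specialize to $p$. Let $\cH_p\subset F\ps z^{I_p}$ be the $A\ps z$-span of the $\widehat\alpha$ with $\alpha$ holomorphic near $(p,\tau_0)$.

\begin{lemma}\label{lem:A2}
Suppose that $p$ has type $A_1$ or $A_2$. Then $\cH_p$ is a lattice. Let $\omega=\sum_k\omega_kz^k$, with $\omega_k$ holomorphic and $\omega_0$ nonzero at $(p,\tau_0)$. For type $A_1$, the pair $(\cH_p,\widehat\omega)$ is $\cJ$-regular for every $\cJ$. For type $A_2$, it is $\cJ$-regular if and only if $\cP\subseteq\cJ$.
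\end{lemma}

\begin{proof}
For type $A_1$, the Morse lemma with parameters gives $\cH_p=A\ps z$, and $\widehat\omega$ is a unit of this ring.

For type $A_2$, there are coordinates depending holomorphically on $\tau$ in which
\[
f=c(\tau)+x_1^3/3-u(\tau)x_1+\tfrac12(x_2^2+\dots+x_\ell^2),\qquad u(\tau_0)=0,\quad u\not\equiv0 .
\]
At the critical points $x_1=\xi=\pm\sqrt u$, a Gaussian moment computation gives
\begin{align*}
\Phi_0&:=\widehat{dx}=\frac1{\sqrt{2\xi}}\sum_{k\geq0}\frac{(6k)!}{(2k)!(3k)!}\Big(\frac z{576\xi^3}\Big)^k,\\
\Phi_1&:=\widehat{x_1dx}=\frac\xi{\sqrt{2\xi}}\sum_{k\geq0}\frac{1+6k}{1-6k}\,\frac{(6k)!}{(2k)!(3k)!}\Big(\frac z{576\xi^3}\Big)^k .
\end{align*}
Up to a constant rescaling of $z$, this is the frame of the shifted $3$-spin theory computed in \cite[Section 3]{PPZ}, with $u$ a multiple of the shift parameter. That theory has flat unit, so it has $Y=\Phi_0$. Rescaling $z$ multiplies each graded piece of \eqref{eq:graph} by a nonzero constant. For insertions $\Phi_0,\Phi_1$, each graded piece is a power of $u$ times an element of the strata algebra, and by definition the elements that come with negative powers generate $\cP$. This proves the last claim for $\omega=dx$ and the lattice spanned by $\Phi_0,\Phi_1$.

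Any $\alpha$ can be written as $(a_0+a_1x_1)dx+df\wedge\beta$ with $a_0,a_1\in A$, and then $\widehat\alpha=a_0\Phi_0+a_1\Phi_1+z\widehat{d\beta}$. By iteration, that lattice is $\cH_p$. For $\alpha=\omega_0$ the coefficient $a_0$ is a unit, and $\widehat\omega(0)/\Phi_0(0)=a_0\pm a_1\sqrt u$. So Lemma~\ref{lem:Y} applies to $\Phi_0$ and $\widehat\omega$ in both directions.
\end{proof}

\section{The Logarithmic Deformation and Its Limit}\label{sec:log}

Fix integers $r\geq2$ and $s\leq-1$. In this section
\[
f=\frac{x^r}r-\epsilon x-t\log x,\qquad t=\sigma^2,\qquad \omega=x^{s-1}\sum_{k\geq0}\gamma_k(x,\tau)z^k\,dx .
\]
The $\gamma_k$ are holomorphic on a fixed polydisc about the origin, and $\gamma_0$ has no zeros. The base $S$ is a small polydisc with coordinates $(\epsilon,\sigma,\tau)$. The colors are the roots $x_i$ of $x^r-\epsilon x-t$. Put $m_a=\widehat{x^{a-1}dx}$ for $a\in\mathbb Z$, and $X=\diag(x_i)$. By \eqref{eq:rules},
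\begin{equation}\label{eq:rec}
m_{a+r}=\epsilon m_{a+1}+(t+az)m_a,\qquad z\partial_\epsilon m_a=m_{a+1}-Xm_a .
\end{equation}
For $\epsilon=0$ the integrals are Gamma functions, and Stirling's formula gives
\begin{equation}\label{eq:stirling}
m_{a,i}=\frac{x_i^a}{\sqrt{rt}}\,\sR_a\Big(\frac{rz}t\Big),\qquad
\sR_a(z)=\exp\Big(\sum_{k\geq1}(-1)^{k-1}\frac{B_{k+1}(a/r)}{k(k+1)}z^k\Big).
\end{equation}
The symmetry of the Bernoulli polynomials gives $\sR_a(z)\sR_{r-a}(-z)=\sR_0(z)\sR_0(-z)=1$.

\begin{lemma}\label{lem:gram}
The matrix $(\sigma m_0,m_1,\dots,m_{r-1})$ is a frame. Its pairing is $\eta_{ab}=1$ if $a+b\in\{0,r\}$, and $\eta_{ab}=0$ otherwise.
\end{lemma}

\begin{proof}
Let $G$ be the Gram matrix of $(m_0,\dots,m_{r-1})$. By \eqref{eq:rec}, $z\partial_\epsilon G=M^\top G-GM$, where $M$ is the companion matrix of $x^r-\epsilon x-t$. The entry $G_{ab}(0)$ is the sum of the residues of $x^{a+b-1}dx/(x^r-\epsilon x-t)$ at the $x_i$. This is $1/t$ if $a=b=0$, it is $1$ if $a+b=r$, and it is $0$ otherwise. As $G(0)$ does not depend on $\epsilon$, the difference $G-G(0)$ solves the same linear differential equation. It vanishes at $\epsilon=0$ by \eqref{eq:stirling}, hence identically.
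\end{proof}

\subsection{The small critical point}
Let $A$ be the local ring at a point with $\sigma=0$ and $\epsilon\neq0$. There $r-1$ of the critical points are nonzero and nondegenerate. The remaining one is $x_0=-t/\epsilon+O(t^2)$, and we give it the color $0$. The substitution $x=t\xi$ turns $f$ into $t\,(t^{r-1}\xi^r/r-\epsilon\xi-\log\xi)$ plus a constant. At $t=0$, the function in parentheses has a nondegenerate critical point $\xi=-1/\epsilon$. Therefore
\begin{equation}\label{eq:orders}
m_{a,0}\in\sigma^{2a-1}A\ps{z/t}^\times,\qquad Y_0\in\sigma^{2s-1}A\ps{z/t}^\times .
\end{equation}

\begin{lemma}\label{lem:small}
The module $\cH_0=A\ps z\,\sigma m_{0,0}$ is a lattice of rank one, and $m_{a,0}\in\sigma\cH_0$ for $a\geq1$. All graph sums of $(\cH_0,Y_0)$ have coefficients in $\sigma A$.
\end{lemma}

\begin{proof}
Put $\rho_a=m_{a,0}/m_{0,0}\in t^aA\ps{z/t}$. We show by induction on $k$ that $[z^k]\rho_a$ has order at least $1$ in $t$ for all $a\geq1$. Suppose that the least order is $\nu<1$. Only finitely many $a$ attain it, and we take the largest. By \eqref{eq:rec},
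\[
\epsilon\rho_a=\rho_{a+r-1}-t\rho_{a-1}-(a-1)z\rho_{a-1}.
\]
The coefficient of $z^k$ in each term on the right has order greater than $\nu$. For the first term this is the maximality of $a$, for the second it is the factor $t$, and for the third it is the induction hypothesis. This contradiction proves $m_{a,0}\in\sigma\cH_0$.

The identity $\eta_{00}=1$ gives $t\,m_{0,0}(z)m_{0,0}(-z)\in1+tA\ps z$, since the other colors have components in $A\ps z$. So $\cH_0$ is a lattice, contained in $A\ps{z/t}$. The edge factor of any of its frames lies in $t^{-1}A\ps{z/t,w/t}$. By \eqref{eq:orders}, the degree $d$ part of a graph sum is divisible by $\sigma$ to the power
\[
(1-2s)(2g-2+n)-2d\ \geq\ 3(2g-2+n)-2(3g-3+n)\ =\ n\ >\ 0.\qedhere
\]
\end{proof}

\subsection{The limit $t\to0$}

\begin{proposition}\label{prop:log}
Let $1\leq a_j\leq r-1$. The class $\langle m_{a_1},\dots,m_{a_n}\rangle_g$ is $\cP$-regular on $S$. It is holomorphic along $\{\sigma=0,\ \epsilon\neq0\}$, and there it equals the graph sum for $x^r/r-\epsilon x$ and $\omega$, formed with the frame $(m_1,\dots,m_{r-1})$. In particular, the latter graph sum is $\cP$-regular also at $\epsilon=0$.
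\end{proposition}

\begin{proof}
Let $\cH$ be spanned by the frame of Lemma~\ref{lem:gram}. For $\sigma\neq0$, the roots of $x^r-\epsilon x-t$ are nonzero and at most double, so $(\cH,Y)$ is $\cP$-regular by Lemmas~\ref{lem:lattice} and \ref{lem:A2}. For $\sigma=0$ and $\epsilon\neq0$ we argue in the same way, using Lemma~\ref{lem:small} for the color $0$. The remaining locus has codimension two.

Near a point with $\sigma=0$ and $\epsilon\neq0$ we have $\cH=\cH_0\oplus A\ps z^{r-1}$. Expand the graph sum in terms of a diagonal frame, as in the proof of Lemma~\ref{lem:lattice}(2). The colorings that use $0$ add up to an $A$-linear combination of gluings of classes with coefficients in $A$. In each gluing, at least one factor is a graph sum of $(\cH_0,Y_0)$. Their total thus vanishes at $\sigma=0$.

In the other colorings every factor is holomorphic. At $\sigma=0$ the column $\sigma m_0$ vanishes on the nonzero colors, so it drops out of the edge factor. By Lemma~\ref{lem:small}, the color $0$ contributes a multiple of $t$ to the pairing of $m_a$ and $m_b$ for $a,b\geq1$. Hence at $\sigma=0$ the remaining columns form a frame on the nonzero colors, with $\eta_{ab}=\delta_{a+b,r}$, and we obtain its graph sum.
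\end{proof}

\subsection{The line $\epsilon=0$}
Suppose now that $-r<s<0$ and $\omega=-x^{s-1}dx$. We allow $0\leq a_j\leq r-1$, and $\cV$ is still a vector bundle of rank $D$. Chiodo's formula \cite{Ch}, in the form of \cite[Corollary 4]{JPPZ}, is the following identity in Chow:
\begin{equation}\label{eq:chiodo}
\mathsf f_*c(\cV)=\sum_{\Gamma,\mathsf w}\frac{r^{2g-1-h^1(\Gamma)}}{|\Aut\Gamma|}\Big[\Gamma,\ \prod_v\sK(\sR_s)\prod_j\sR_{a_j}(\psi_j)\prod_{\{h,h'\}}\frac{1-\sR_{\mathsf w(h)}(\psi_h)\sR_{\mathsf w(h')}(\psi_{h'})}{\psi_h+\psi_{h'}}\Big].
\end{equation}
Here $\mathsf w$ assigns a weight in $\{0,\dots,r-1\}$ to each half-edge, and the weight $a_j$ to the leg $j$. Modulo $r$, the weights sum to $0$ along each edge and to $s(2g(v)-2+n(v))$ at each vertex.

\begin{lemma}\label{lem:chiodo}
For $\epsilon=0$ we have, in Chow,
\[
\langle m_{a_1},\dots,m_{a_n}\rangle_g=(-1)^nr^{1-g}\sum_dr^dt^{D-d}\,\mathsf f_*c_d(\cV).
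\]
\end{lemma}

\begin{proof}
Let $a'\in\{0,\dots,r-1\}$ be congruent to $-a$. By \eqref{eq:stirling},
\[
E_{ij}(z,w)=\frac1r\sum_{a=0}^{r-1}\Big(\frac{x_i}{x_j}\Big)^a\,\frac{1-\sR_a(rz/t)\sR_{a'}(rw/t)}{z+w}.
\]
Also $Y=-m_s$ and $x_i^r=t$. Summing over the color of a vertex imposes the congruence at that vertex and gives a factor $r$. The scalar factors of a weighted graph multiply to $(-1)^nr^{g-h^1(\Gamma)}t^D$. The substitution $z\mapsto rz/t$ multiplies the degree $d$ part by $(r/t)^d$. Now compare with \eqref{eq:chiodo}.
\end{proof}

\section{Isolated Singularities with Meromorphic Volume Forms}\label{sec:sing}

Let $f$ and $\omega$ be as in the introduction. Write $\omega=dx/\prod_jh_j^{e_j}$ with nonzero integers $e_j$. In case (2) of Theorem~\ref{B}, we take the $h_j$ to define distinct irreducible hypersurfaces, apart from one unit with exponent $2$. In case (1), we enlarge the base $S$ by adding to $f$ an arbitrary polynomial of degree at most $3$, and to each $h_j$ an arbitrary affine function of $x$. Regularity for the enlarged family restricts to the original one, because the graph sum is defined at the general point of the latter.

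\subsection{Degenerations in codimension one}
Call $\tau_0\in S$ \emph{good} if every critical point $p$ of $f(\cdot,\tau_0)$ is of one of the following kinds.
\begin{enumerate}
\item[(i)] The point $p$ has type $A_1$ or $A_2$, and no $h_j$ vanishes at $p$.
\item[(ii)] The point $p$ has type $A_1$, exactly one $h_j$ vanishes at $p$, its differential $d_xh_j$ is nonzero at $p$, and the Hessian of $f$ is nondegenerate on $\ker d_xh_j$.
\end{enumerate}

\begin{lemma}\label{lem:good}
All points of $S$ outside an analytic subset of codimension two are good.
\end{lemma}

\begin{proof}
The critical locus $Z=\{d_xf=0\}$ is finite over $S$ and has the same dimension. Its equations can be solved for the linear coefficients of the added polynomial. So $Z$ is smooth, with coordinates given by $x$, the second and third derivatives of $f$ at $x$, and the remaining parameters. The $h_j$ do not involve those derivatives. Hence each of the following conditions has codimension at least two in $Z$: the critical point is worse than $A_2$; two of the $h_j$ vanish; some $h_j$ vanishes together with $d_xh_j$; some $h_j$ vanishes and the Hessian is degenerate on $\CC^\ell$ or on $\ker d_xh_j$.
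\end{proof}

Choose forms $\alpha_a=\theta_a(x)dx$, where the $\theta_a$ give a basis of the Jacobian algebra of $f_0$. The Gram matrix $G$ of the $\widehat\alpha_a$ is Saito's higher residue pairing \cite{Sa}.

\begin{lemma}\label{lem:saito}
The coefficients of $G$ are holomorphic, and $G(0)$ is invertible near the origin of $S$.
\end{lemma}

\begin{proof}
At a good point the $\widehat\alpha_a$ lie in $\bigoplus_p\cH_p$, which is a lattice by Lemma~\ref{lem:A2}. So $G$ is holomorphic there, and hence everywhere. The matrix $G(0)$ is the Grothendieck residue pairing, which is nondegenerate by local duality.
\end{proof}

Thus the $\widehat\alpha_a$ span a lattice $\cH$. We define $\Omega^{f,\omega}$ to be the graph sum with $Y=\widehat\omega$ and with the frame constructed in Lemma~\ref{lem:lattice}(1). At a good point, $\cH=\bigoplus_p\cH_p$.

\subsection{Proof of Theorem~\ref{B}}
Let $\tau_0$ be good and let $p$ be of kind (ii). Take $h_j$ as first coordinate. Apply the Morse lemma with parameters to the other coordinates, and then to the first. After a translation in $x_1$ we obtain
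\[
f=c(\tau)+\tfrac12x_1^2-\epsilon(\tau)x_1+\tfrac12(x_2^2+\dots+x_\ell^2),\qquad\omega=x_1^{-e_j}\gamma(x,\tau)\,dx,
\]
with $\gamma$ a unit, $\epsilon(\tau_0)=0$ and $\epsilon\not\equiv0$. Here $\cH_p=A\ps z$ has the frame $\widehat{dx}=1$. Integrating out $x_2,\dots,x_\ell$ shows that $Y_p$ is the expansion of a form $x_1^{-e_j}\sum_k\gamma_k(x_1,\tau)z^kdx_1$, with $\gamma_0$ a unit.

Suppose that $e_j\geq2$. Apply Proposition~\ref{prop:log} with $r=2$ and $s=1-e_j$, and then set $\epsilon=\epsilon(\tau)$. This shows that $(\cH_p,Y_p)$ is $\cP$-regular. Points of kind (i) are covered by Lemma~\ref{lem:A2}. So if all $e_j\geq2$, then $(\cH,Y)$ is $\cP$-regular at the good points, and therefore on $S$. Since $\cP$ vanishes in cohomology and in Chow, the classes are holomorphic and form a CohFT over $\CC\{\tau\}$. This proves (1), and the sufficiency in (2).

Now consider case (2). The poles of all coefficients lie in one hypersurface of $S$. Shrink $S$ so that each component of this hypersurface contains the origin. Then $\cJ$-regularity at the origin implies $\cJ$-regularity on $S$.

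Suppose that $e_j<2$ for some $j$. The image of $Z\cap\{h_j=0\}$ is a hypersurface of $S$, so it contains a good point. There we have a block as above, with $E=0$ and $Y_p=y_0+y_1z+\cdots$, where $y_0$ is $\epsilon^{-e_j}$ times a unit. If $e_j<0$, then $\langle1,1,1\rangle_0=y_0^{-1}$ has a pole. If $e_j=1$, then $y_1$ is $\epsilon^{-3}$ times a unit, and
\[
\langle1\rangle_1=y_0^{-1}-y_1y_0^{-2}\kappa_1
\]
has a pole in $H^2(\ocM_{1,1})$. Apply Lemma~\ref{lem:lattice} with $\cJ$ the kernel of the map to cohomology. In both cases $\Omega^{f,\omega}$ is not defined over $\CC\{\tau\}$.

Finally, suppose that all $e_j\geq2$ and that $f_0$ is degenerate. The parameters with a degenerate critical point form a hypersurface, which contains a good point. That point has a block of kind (i) and type $A_2$. Lemmas~\ref{lem:lattice} and \ref{lem:A2}, with $\cJ=\cI^{\Omega^{f,\omega}}$, give $\cP\subseteq\cJ$. \qed

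\section{The $J$-Relations}\label{sec:J}

Over the base $\CC^2$ with coordinates $(q,t)$, consider
\[
f=x+y+H-t\log x+t\log y,\qquad H=\frac{xy}q,\qquad\omega=\frac{dx\wedge dy}{xy}.
\]
In this section $m_0=\widehat\omega=Y$ and $m_1=\widehat{H\omega}$. There are two colors, given by
\[
x=t-H,\qquad y=-t-H,\qquad H^2=qH+t^2 .
\]

\subsection{The locus $t\neq0$}
If $q\neq0$, the critical points lie in the torus and have type $A_1$ or $A_2$. At $q=0$ they tend to $H=\pm t$. Near $H=t$ we use the coordinates $(H,y)$, in which
\[
f=H-t\log H+y+2t\log y+qH/y+\text{const},\qquad \omega=\frac{dH\wedge dy}{Hy}.
\]
This family is holomorphic at $q=0$ and has a point of type $A_1$ there. The case $H=-t$ is symmetric. For $q=0$, the first rule in \eqref{eq:rules} gives
\begin{equation}\label{eq:q0}
m_1=\pm t\,m_0\quad\text{at the color }H=\pm t .
\end{equation}

\subsection{The locus $t=0$, $q\neq0$}
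Let $A$ be the local ring at such a point. The \emph{large} color tends to $x=y=-q$, a point of type $A_1$. At $t=0$, the substitution $x=q(\xi-1)$, $y=q(\xi'-1)$ gives
\[
f=q(\xi\xi'-1),\qquad\omega=\frac{d\xi\wedge d\xi'}{(1-\xi)(1-\xi')},\qquad H\omega=q\,d\xi\wedge d\xi'.
\]
With $\mathrm i=\sqrt{-1}$, the components of the large color at $t=0$ are therefore
\begin{equation}\label{eq:large}
m_0=\frac{\mathrm i}q\sum_{k\geq0}k!\Big(\frac zq\Big)^k,\qquad m_1=\mathrm i .
\end{equation}
The \emph{small} color $p$ has $H(p)=-t^2/q+O(t^4)$.

\begin{lemma}\label{lem:Jsmall}
At the small color, $tm_0\in\pm\mathrm i+t^2A\ps z$ and $m_1\in tA\ps z$.
\end{lemma}

\begin{proof}
Write $[u]=\widehat{u\omega}$. The first rule in \eqref{eq:rules} gives
\[
[x+H-t]=0,\qquad[x(y+H+t)]=0,\qquad[H(x+H-t)]=z[H],
\]
and hence $[H^2-zH]=qm_1+t^2m_0$. For $\rho=m_1/m_0=\sum\rho_kz^k$, the second rule now gives
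\[
zq\partial_q\log m_0=\rho-\rho_0,\qquad zq\partial_q\rho=q\rho+t^2-\rho^2 .
\]
We have $\rho_0=H(p)\in t^2A$ and $(q-2\rho_0)\rho_k=q\partial_q\rho_{k-1}+\sum_{0<j<k}\rho_j\rho_{k-j}$. So $\rho$ and $q\partial_q\log m_0$ lie in $t^2A\ps z$.

The substitution $x=t\xi$, $y=-t\xi'$ turns $f/t$ into $(\xi-\log\xi)-(\xi'-\log\xi')-(t/q)\xi\xi'$ plus a constant. Since $\sR_0(z)\sR_0(-z)=1$, it follows that
\[
tm_0=\pm\mathrm i\,\exp\Big(\sum_{k\geq0,\ l\geq1}c_{kl}(z/t)^k(t/q)^l\Big)
\]
with constants $c_{kl}$. The operator $q\partial_q$ multiplies the term $(k,l)$ by $-l\neq0$, so $c_{kl}=0$ unless $l\geq k+2$. This proves the first claim, and the second follows from $m_1=\rho m_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{C}}
By Lemmas~\ref{lem:A2} and \ref{lem:Jsmall}, the Gram matrix of $(tm_0,m_1)$ is holomorphic on $\CC^2\setminus\{0\}$, hence on $\CC^2$. It is homogeneous of degree $0$ in $(q,t,z)$, so it is constant. Evaluating at $t=0$ shows that it is $-\Id$. We use this frame, for which
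\[
(z+w)E_{ij}=\delta_{ij}+t^2m_{0,i}(z)m_{0,j}(w)+m_{1,i}(z)m_{1,j}(w).
\]
On $\ocM_{g,n}$ consider $X=\langle m_1,\dots,m_1\rangle_g$ and, if $n\geq2$, $X'=\langle m_0,m_0,m_1,\dots,m_1\rangle_g$. For $t\neq0$, both are $\cP$-regular by Lemmas~\ref{lem:lattice} and \ref{lem:A2}.

Near $t=0$, $q\neq0$, Lemma~\ref{lem:Jsmall} shows that $E_{ij}$ carries one factor $t$ for each index equal to the small color. A small vertex $v$ with $k$ insertions $m_0$, together with its half-edges, thus has order at least
\[
(2g(v)-2+n(v))-k+(n(v)-k)=2\bigl(g(v)-1+n(v)-k\bigr)
\]
in $t$. This is nonnegative for $k\leq2$ and positive for $k=0$. So $X$ and $X'$ are holomorphic there, and hence $\cP$-regular on $\CC^2$. At $t=0$ only the large color contributes to $X$, and its edge factor vanishes. By \eqref{eq:large},
\[
X|_{t=0}=\sum_d(-1)^{g-1+d}q^{2g-2+n-d}J_d .
\]
Regularity at $q=0$ gives $J_d\in\cP$ for $d>2g-2+n$. Modulo $\cP$, the value of $X$ at the origin is $\pm J_{2g-2+n}$.

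On the line $q=0$, equation \eqref{eq:q0} shows that $E$ is diagonal. Only constant colorings contribute, and so $X=t^2X'$ on this line. For $n\geq2$, the value of $X$ at the origin is therefore zero modulo $\cP$. \qed

\section{Proof of the Main Theorem}\label{sec:main}

Let $-r<s<0$ and $\omega=-x^{s-1}dx$, and again write $m_a=\widehat{x^{a-1}dx}$. Using the function $x^r/r-\epsilon x$ and the frame $(m_1,\dots,m_{r-1})$, define
\[
\Theta^{r,s,\epsilon}_{g,n}(v_{a_1}\otimes\dots\otimes v_{a_n})=\langle m_{a_1},\dots,m_{a_n}\rangle_g .
\]
Give $x,\epsilon,t,z$ the degrees $1/r,\ (r-1)/r,\ 1,\ 1$. Then $m_a$ has degree $a/r-1/2$, and the graph sum has total degree $D$ as in \eqref{eq:D}. It is a symmetric expression in the critical points with rational coefficients. So its part of codimension $d$ is $\epsilon^{r(D-d)/(r-1)}$ times an element of $\cS_{g,n}$, and it vanishes unless this exponent is an integer.

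\subsection{The deformation and the inclusion}
By Proposition~\ref{prop:log}, these classes are $\cP$-regular over $\QQ[\epsilon]$. Since $\cP$ vanishes in Chow \cite{Ja17}, they form a Chow-valued CohFT over $\QQ[\epsilon]$. It is semisimple for $\epsilon\neq0$, and $\cI^{\Theta^{r,s,\epsilon}}\subseteq\cP$.

In Chow, the class of Proposition~\ref{prop:log} is holomorphic in $(\epsilon,\sigma)$ and restricts to $\Theta^{r,s,\epsilon}$ on $\sigma=0$. We may compute its value at the origin along $\epsilon=0$. By Lemma~\ref{lem:chiodo}, this value is $\Theta^{r,s}$.

Let $s=-1$. By definition, $\Theta^{r,\epsilon}$ is obtained by shifting the classes on the right of Lemma~\ref{lem:chiodo} by $\epsilon v_0$ and then setting $t=0$; see \cite[Section 3]{GJ}. In the logarithmic deformation we have $Y=-m_{-1}$, so $z\partial_\epsilon Y=-XY-m_0$ by \eqref{eq:rec}. Lemma~\ref{lem:flat}(1), for the frame $(m_0,\dots,m_{r-1})$ over $\CC[t^{\pm1}]$, gives
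\[
\partial_\epsilon\langle m_{a_1},\dots,m_{a_n}\rangle_g=\pi_*\langle m_{a_1},\dots,m_{a_n},m_0\rangle_g .
\]
By Taylor's formula the logarithmic deformation is that shift. Hence $\Theta^{r,-1,\epsilon}=\Theta^{r,\epsilon}$.

\subsection{The case $s=1-r$}
In genus $0$, the bounds $a_j\geq1$ give $D\geq n-3+2/r$. So no negative power of $\epsilon$ occurs in genus $0$. The operations that generate an ideal do not lower the genus, and therefore $\cI^{\Theta^{r,s,\epsilon}}_{0,4}=0$. Since $\cP_{0,4}$ contains the WDVV relation, the inclusion is strict.

\subsection{The case $s>1-r$}
Put $\cJ=\cI^{\Theta^{r,s,\epsilon}}$ and $k=1-s$, so that $2\leq k\leq r-1$. Keep $\omega=-x^{-k}dx$ and consider
\[
f=x^r/r-\epsilon x-\tau x^k,\qquad\deg\tau=(r-k)/r>0 .
\]
By Lemma~\ref{lem:saito}, the Gram matrix of $(m_1,\dots,m_{r-1})$ is holomorphic and invertible at the origin. Its entries are homogeneous of degrees $(a+b)/r-1<1$. So they are polynomials in $\epsilon$ and $\tau$ alone, and the determinant, having degree $0$, is a nonzero constant. We thus have a frame of a lattice $\cH$ over $\CC[\epsilon,\tau]$. With $b=-\diag(x_i^k)$, the rules \eqref{eq:rules} read
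\begin{gather*}
m_{a+r-1}=\epsilon m_a+k\tau m_{a+k-1}+(a-1)zm_{a-1},\\
z\partial_\tau m_a=bm_a+m_{a+k},\qquad z\partial_\tau Y=bY-m_1 .
\end{gather*}
The first line shows that $m_a\in\cH$ for all $a\geq1$. So Lemma~\ref{lem:flat}(2) applies with $A=\CC[\epsilon]$, and $(\cH,Y)$ is $\cJ$-regular over $\CC[\epsilon]\ps\tau$. By homogeneity it is $\cJ$-regular over $\CC[\epsilon,\tau]$.

Now take $\epsilon=(k-r)/(k-1)$ and $\tau=(r-1)/(k(k-1))$. Then $f'(1)=f''(1)=0$. All critical points are nonzero because $\epsilon\neq0$. They have type $A_1$ or $A_2$, because
\[
xf'''-(k-2)f''=(r-1)(r-k)x^{r-2}.
\]
By Lemma~\ref{lem:lattice}, the $A_2$ block at $x=1$ is $\cJ$-regular. Lemma~\ref{lem:A2} gives $\cP\subseteq\cJ$. This completes the proof of Theorem~\ref{A}. \qed

\appendix

\section{Relations Divisible by $\lambda_g$}

We prove Theorem~\ref{D} for $\alpha\in\cS_{g_0,n+1}$, where now $n\geq0$. Put $N=g_0+n+1$. A \emph{type} is a genus $g$ together with a nondecreasing sequence $(i_1,\dots,i_k)$ in $\{1,\dots,n\}$, such that $(g,k+1)$ is stable and $g+k<N$.

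\begin{lemma}\label{lem:free}
There are a semisimple CohFT $\Omega'$ on a complex vector space $(V',\eta')$ and vectors $w_0,\dots,w_n\in V'$, with $\eta'(w_0,w_i)=0$ for $i\geq1$, such that the strata-valued class $\Omega'_{g,k+1}(w_{i_1},\dots,w_{i_k},w_0)$ equals $\alpha$ for the type $(g_0;1,\dots,n)$ and vanishes for all other types.
\end{lemma}

\begin{proof}
Consider tuples of classes indexed by the types, each invariant under permuting legs with equal labels. They form a finite-dimensional space $W$. Its coordinates are indexed by decorated graphs with legs labeled in $\{0,\dots,n\}$.

First allow arbitrary data $I,Y,E,\phi_0,\dots,\phi_n$ in \eqref{eq:graph}, with $E$ and the $\phi_j$ polynomial. The resulting tuples form a linear subspace of $W$, since we can take direct sums and rescale $\phi_0$. Suppose that it satisfies a nontrivial linear equation. Among the decorated graphs in the equation, choose one with the most vertices, and color its vertices by distinct colors. This gives a monomial in independent variables: the $Y_i(0)^{-1}$ and the coefficients of $\log(Y_i/Y_i(0))$, of $E$ and of the $\phi_j$. Any colored graph in the equation that gives the same monomial uses all these colors, so it uses each exactly once. The monomial then determines it up to isomorphism. The monomial cannot cancel, a contradiction. So the subspace is $W$.

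The tuples that come from CohFTs and vectors as in the statement also form a linear subspace, and it remains to see that it is dense. Given data as above, write the symmetric tensor $\Id-(z+w)E$ as $\sum_au_a(z)u_a(w)^\top$ with $u_a\in\CC[z]^I$. Let $V'$ be the orthogonal sum of a space with orthonormal basis $(e_a)$ and of hyperbolic planes $\langle w_j,w_j^*\rangle$. Define $U(z)$ by $e_a\mapsto u_a$, $w_j\mapsto\phi_j$ and $w_j^*\mapsto0$. Then
\[
U(z)\eta'^{-1}U(w)^\top=\Id-(z+w)E .
\]
So the rows of $U$ are orthonormal for the form $x(z)\eta'^{-1}y(-z)^\top$. Their orthogonal complement has an orthonormal basis, by the argument of Lemma~\ref{lem:lattice}(1). Adding these rows as new colors completes $U$ to a frame. Put $Y_i=c$ for the new colors. As $c\to\infty$, the graph sums of this frame tend to the given ones.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
Evaluating $\lambda_g\Omega'_{g,k+1}$ on a homology class and raising the last index gives a map $V'^{\otimes k}\to V'$. Call it an \emph{operation of genus $g$}. Since $\lambda_g$ is multiplicative along separating nodes, a composite of operations is an operation, and the genera add.

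For $0<j<N$, let $F_j\subseteq V'$ be spanned by $w_1,\dots,w_n$ and by the values of the operations of genus $g$ on $k$ of these vectors, for $g+k\leq j$. Put $F_j=V'$ for $j\geq N$, and $L=\sum_{j>0}\epsilon^jF_j\subseteq V'[\epsilon]$. Every operation $\mu$ of genus $g$ then satisfies
\begin{equation}\label{eq:closed}
\epsilon^g\mu(L^{\otimes k})\subseteq L .
\end{equation}
The dual $\CC[\epsilon]$-module $L^\vee$ is contained in $\epsilon^{-N}V'[\epsilon]$. By Lemma~\ref{lem:free} and the hypothesis on $\alpha$, the vector $w_0$ is orthogonal to $F_{N-1}$. Hence $\epsilon^{-N}w_0\in L^\vee$.

Put $\sigma=\epsilon^{2N}$. Over $\CC[\epsilon^{\pm1}]$, let $\Omega$ be the direct sum of the two semisimple CohFTs
\[
\Omega^\pm_g=(\pm2\epsilon\sigma)^{g-1}\Big(\sum_j(\pm\sigma)^{-j}\lambda_j\Big)\Omega'_g,\qquad\eta^\pm=\frac{\eta'}{\pm2\epsilon\sigma}.
\]
The same formula gives the strata-valued reconstruction. Indeed, by Mumford's formula the Hodge factor is the graph sum with $\Phi=Y=\sR_0(\mp z/\sigma)$. Multiplying by it in the strata algebra multiplies $\Phi$ and $Y$ by this series, because two edge factors $E,E'$ combine to $E+E'-(z+w)EE'$.

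Let $V$ be the $\CC[\epsilon]$-module spanned by the vectors $(u,u)$ with $u\in L$ and the vectors $(\epsilon\sigma v,-\epsilon\sigma v)$ with $v\in L^\vee$. Both summands are isotropic and they pair by $\eta'(u,v)$, so the pairing on $V$ is perfect. On $k$ vectors of the first kind and $p$ of the second, $\Omega$ takes the value
\begin{equation}\label{eq:value}
2^g\epsilon^{g-1+p}\sum_{j\equiv g-1+p\ (2)}\sigma^{g-1+p-j}\lambda_j\,\Omega'_{g,k+p}(u_1,\dots,u_k,v_1,\dots,v_p).
\end{equation}
In cohomology only $j\leq g$ contributes, and we claim that \eqref{eq:value} is then polynomial in $\epsilon$. For $p=0$ we have $0\leq j\leq g-1$, so no negative power occurs. For $p\geq2$, the factor $\sigma^{p-1}$ cancels the pole of order at most $Np$. For $p=1$, the terms with $j<g$ contain $\sigma^2$, and the term $j=g$ is polynomial by \eqref{eq:closed}. So $\Omega$ is a CohFT on $V$ over $\CC[\epsilon]$.

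Finally, read \eqref{eq:value} in the strata algebra with $g=g_0$, $u_i=\epsilon w_i$ for $1\leq i\leq n$, and $v_1=\epsilon^{-N}w_0$. The coefficient of $\epsilon^{-1}$ is $2^{g_0}\lambda_{g_0}\alpha$. Hence $\lambda_{g_0}\alpha\in\cI^\Omega$.
\end{proof}

\end{document}
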